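\documentclass[10pt, twoside]{amsart}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[hidelinks, bookmarks=false]{hyperref}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{lem}[thm]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{\it Remark}

\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\O{\mathcal{O}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}

\subjclass[2020]{14C25, 14G12, 14J28}
\keywords{Index, Enriques surfaces, resultants, valuations}
\title{Enriques surfaces of even index via norms and resultants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ottem and Suzuki that certain very general families of Enriques surfaces over $\P^{1}$ have no multi-section of odd degree, and that such families exist over $\Q$.
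Gauss's lemma replaces the degenerations of cycles in the original proof, and Cauchy's theorem replaces the computation of monodromy groups.
We also obtain explicit equations for an Enriques surface over $\Q(t)$ whose index over $\C(t)$ is two.
\end{abstract}
\maketitle

\section{Introduction}

A smooth projective variety $Y$ is called {\it $\O$-acyclic} if $H^{i}(Y,\O_{Y})=0$ for $i>0$.
Serre \cite[p.~152]{CS} raised the question of whether such a variety over the function field of a complex curve must have a rational point.
The answer is yes for rationally connected varieties \cite{GHS}, but no for Enriques surfaces, by the examples of Graber--Harris--Mazur--Starr \cite{GHMS}, Lafon \cite{L} and Starr \cite{S}.

A weaker question concerns the {\it index} $I(Y)$, the greatest common divisor of the degrees of the closed points of $Y$.
Colliot-Th\'el\`ene and Voisin \cite[Question 7.9]{CTV} asked for an $\O$-acyclic surface over such a field with $I(Y)\neq 1$, and Ottem and Suzuki found one \cite[Theorem 1.2]{OS2}.
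The purpose of this paper is to give a simpler proof of their theorem, which we state in the following form.

\begin{thm}[Ottem--Suzuki]\label{T1}
Consider a map of vector bundles
\begin{equation}\label{map}
\O^{\oplus 3}\rightarrow \O(2,2,0)\oplus \O(2,0,2)
\end{equation}
on $\P^{1}\times\P^{2}\times\P^{2}$, with rank one degeneracy locus $X$.
For a very general map, $X$ is a smooth threefold, the generic fiber $X_{\eta}$ of $X\rightarrow\P^{1}$ is an Enriques surface, and $I(X_{\eta})$ is even. Equivalently, all multi-sections have even degree over $\P^{1}$.
The same conclusions hold, over $\C$, for a Zariski dense set of maps defined over $\Q$.
\end{thm}

The proof in \cite{OS2} degenerates $X$ to a union of four threefolds and specializes $1$-cycles. It then applies a congruence that was obtained in \cite{OS1} by a further degeneration.
A Lefschetz pencil shows that a monodromy group is the symmetric group $S_{24}$, which produces enough congruences to conclude.
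The examples over $\Q$ need another degeneration, another monodromy computation, and Hilbert's irreducibility theorem for prime values of the parameter.

We argue directly with a closed point of $X_{\eta}$, say of degree $d$.
The two rows $P$ and $Q$ of \eqref{map} are proportional at this point, and the norm of their ratio is a rational function $f\in\C(t)$.
Suppose that $Q$ is divisible by $t$ modulo a prime $p$, and that the reductions are otherwise general.
Then twelve roots of the resultant of $Q$ are $p$-adically small, and Gauss's lemma shows that the orders of $f$ at these roots add up to $d$ modulo $2$.
The resultant has $24$ roots on $\P^{1}$. We put one of them at infinity and make the other $23$ conjugate over $\Q$.
As $23$ is prime, some element of the Galois group permutes them cyclically.
Adding the $23$ resulting congruences counts each root twelve times, so $23d$ is even.
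The examples over $\Q$ thus come first, and the very general case follows from them.

The same argument, with $3$ in place of $23$, gives an explicit surface.
The examples of \cite{OS2} over $\Q$ involve general coefficients and an unspecified prime, and we know of no earlier explicit example.

\begin{thm}[=Theorem \ref{explicit}]\label{T2}
The equations
\begin{align*}
x_{0}^{2}&=t(y_{0}^{2}+y_{1}y_{2})+3y_{2}^{2},\\
x_{1}^{2}&=6y_{0}^{2}-ty_{1}^{2}+(t^{2}+t)y_{2}^{2},\\
x_{2}^{2}&=(t^{2}+t)(y_{0}^{2}-y_{1}y_{2})-3y_{1}^{2}
\end{align*}
define a K3 surface in $\P^{5}$ over $\C(t)$. Its quotient by $(x,y)\mapsto(-x,y)$ is an Enriques surface of index $2$.
\end{thm}

\begin{rem}
Several of the ideas come from earlier work.
Our congruence (Proposition \ref{congruence}) is a variant of the one in the proof of \cite[Theorem 3.1]{OS1}, where one row of the matrix also acquires a linear factor modulo $p$.
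Moving such a congruence by a Galois action is the strategy of \cite{OS2}; Starr \cite{S} had already combined monodromy with specialization for Enriques surfaces.
Modulo squares, $f$ is the evaluation of the K3 cover that underlies the reciprocity obstruction of Colliot-Th\'el\`ene and Gille (see \cite[Section 5]{CTG} and \cite[Section 5]{OS2}).
Valuations of rank two are a familiar tool in local-global questions; see for instance \cite{HHKP}.
What we add is a direct proof of the congruence on the given family, and the use of one cycle of prime order instead of a symmetric group.
No result of \cite{OS1} or \cite{OS2} is used. Our examples over $\Q$ are not the particular matrices of \cite[Theorem 4.1]{OS2}.
\end{rem}

Section \ref{FES} describes the families and their resultants.
Section \ref{CONG} proves the congruence and derives from it a criterion for the index to be even.
We apply the criterion to Theorem \ref{T1} in Section \ref{PMT}, and to Theorem \ref{T2} in Section \ref{EXP}.

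\medskip

\noindent {\bf Notation.}
We write $t$ for the affine coordinate on $\P^{1}$ and set $F=\C(t)$. Generic fibers and indices are always taken over $F$.
Valuations are written additively, with values in any ordered abelian group.
We use the fact that a valuation extends to every larger field \cite[Section 3.1]{EP}.

\section{Families of Enriques surfaces and their resultants}\label{FES}

By a {\it net} over a ring we mean a triple $Q=(Q_{0},Q_{1},Q_{2})$ of ternary quadratic forms over that ring.
Its {\it resultant} $\Res(Q)$ is given by an irreducible homogeneous integer polynomial of degree $12$ in the $18$ coefficients.
Over an algebraically closed field of any characteristic, $\Res(Q)=0$ if and only if the $Q_{i}$ have a common zero in $\P^{2}$ \cite[Section 2]{J}.

A map \eqref{map} is a pair of nets $P(x)$, $Q(y)$ over $\C[t]$ whose coefficients have degree at most $2$. The locus $X$ is defined by the $2\times 2$-minors of
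\[
\begin{pmatrix}P_{0}&P_{1}&P_{2}\\ Q_{0}&Q_{1}&Q_{2}\end{pmatrix},
\]
homogenized to degree $2$ on $\P^{1}$.
Let $M$ be the affine space of such pairs.
The group $G=\GL_{2}\times\GL_{3}$ acts on $M$ by changing the coordinates on $\P^{1}$ and the coordinates $y$.

We recall the classical construction of Enriques surfaces from nets \cite[Example VIII.18]{B}.
Let $P$ and $Q$ be nets with nonzero resultants over a field of characteristic zero, and suppose that the surface
\begin{equation}\label{K3}
P_{i}(x)=Q_{i}(y)\qquad (i=0,1,2)
\end{equation}
in $\P^{5}$ is smooth.
Then it is a K3 surface, and the involution $(x,y)\mapsto(-x,y)$ has no fixed point on it.
The quotient is an Enriques surface, and it is the degeneracy locus of $(P,Q)$ in $\P^{2}\times\P^{2}$.

\begin{lem}\label{general}
There is a $G$-stable dense open subset $U\subset M$ over which $X$ is a smooth irreducible threefold and $X_{\eta}$ is an Enriques surface.
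\end{lem}
\begin{proof}
The properties are $G$-invariant, so it suffices to check them for a general pair.
By Bertini's theorem, \eqref{K3} is smooth for general nets, so $X_{\eta}$ is an Enriques surface.
The target of \eqref{map} is globally generated and the rank zero locus has expected codimension $6$. Hence $X$ is smooth of pure dimension three, by Bertini's theorem for degeneracy loci.
Finally, the zero loci of $P$ and $Q$ in $\P^{1}\times\P^{2}$ are finite and lie over disjoint subsets of $\P^{1}$.
Over each point of $\P^{1}$, one net therefore defines a finite morphism $\P^{2}\rightarrow\P^{2}$ and the other has finitely many zeros. So all fibers have dimension at most two, every component of $X$ dominates $\P^{1}$, and $X$ is irreducible.
\end{proof}

Write $Q=A+tB+t^{2}C$, where $A,B,C$ are constant nets.
Let $H\subset M$ be the linear subspace on which $y_{0}^{2}$ does not occur in $C$. This says that $Q$ vanishes at the point $(\infty,(1:0:0))$ of $\P^{1}\times\P^{2}$.
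Three ample divisors on $\P^{1}\times\P^{2}$ always meet, and $G$ acts transitively on $\P^{1}\times\P^{2}$. Thus
\begin{equation}\label{GH}
G\cdot H=M,
\end{equation}
and every nonempty $G$-stable subset of $M$ meets $H$.

\begin{lem}\label{23}
As a polynomial over $\Q$ in $t$ and the coordinates of $H$, the resultant $\Res(Q)$ is irreducible. Its degree in $t$ is $23$.
\end{lem}
\begin{proof}
The substitution $A\mapsto A-tB-t^{2}C$ is an automorphism of each of the polynomial rings $\Q[M][t]$ and $\Q[H][t]$, and it takes $\Res(Q)$ to $\Res(A)$.
So $\Res(Q)$ is irreducible in both rings.
In the first ring it has degree $24$ in $t$, with leading coefficient $\Res(C)$, and being irreducible it is separable.
Hence for a general point of $M$ the homogenized resultant has $24$ distinct zeros on $\P^{1}$.
This condition is open and $G$-invariant, so it also holds for a general point of $H$, where one of the zeros is $\infty$.
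\end{proof}

\section{A congruence for closed points}\label{CONG}

Let $P$ and $Q$ be nets over $F$ with nonzero resultants.
Fix a closed point of their degeneracy locus $X_{\eta}$, with residue field $L$ and degree $d=[L:F]$, and choose homogeneous coordinates $x,y\in L^{3}$ for it.
The vectors $P(x)$ and $Q(y)$ are nonzero and proportional, so we can write
\[
P(x)=\lambda Q(y),\quad \lambda\in L^{*},\qquad\text{and set}\qquad f=N_{L/F}(\lambda)\in F^{*}.
\]
We say that a net over $F$ is {\it good} at a valuation $\nu$ of $F$ if its coefficients lie in the valuation ring and its resultant is a unit of that ring.

\begin{lem}\label{norm}
Let $\pi\in F^{*}$. If $P$ and $\pi^{-1}Q$ are good at $\nu$, then
\[
\nu(f)+d\,\nu(\pi)\in 2\nu(F^{*}).
\]
\end{lem}
\begin{proof}
Extend $\nu$ to $\overline{F}$. For a nonzero vector $z\in\overline{F}^{3}$, put $\nu(z)=\min_{i}\nu(z_{i})$.
The reduction of $P$ has no nontrivial zero. Scaling $z$ so that $\nu(z)=0$ and reducing, we see that $\nu(P(z))=2\nu(z)$. The same holds for $\pi^{-1}Q$.
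Each of the $d$ embeddings $\iota\colon L\rightarrow\overline{F}$ over $F$ therefore satisfies
\[
\nu(\iota\lambda)+\nu(\pi)=2\nu(\iota x)-2\nu(\iota y).
\]
Now sum over $\iota$.
By Gauss's lemma, $\sum_{\iota}\nu(\iota x)$ is the least valuation of a coefficient of the polynomial
\[
\prod_{\iota}\bigl(\iota(x_{0})u_{0}+\iota(x_{1})u_{1}+\iota(x_{2})u_{2}\bigr)\in F[u_{0},u_{1},u_{2}].
\]
So it belongs to $\nu(F^{*})$, and likewise for $y$.
\end{proof}

For the rest of this section, $P$ and $Q=A+tB+t^{2}C$ are nets over $\Z[t]$, and $p$ is a prime such that
\begin{equation}\label{star}
A\equiv 0 \pmod p,\qquad p\nmid \Res(P|_{t=0})\Res(B).
\end{equation}
Modulo $p$ we have $\Res(Q)\equiv t^{12}\Res(B+tC)$, so $\Res(P)$ and $\Res(Q)$ are nonzero.

\begin{prop}\label{congruence}
Let $v$ be a valuation of $\C$ with $v(p)>0$, and let $J$ be the set of roots $\tau$ of $\Res(Q)$ with $v(\tau)>0$.
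Then the multiplicities of the roots in $J$ add up to $12$, and
\[
\sum_{\tau\in J}\ord_{\tau}(f)\equiv d \pmod 2.
\]
\end{prop}
\begin{proof}
Order $v(\C^{*})\times\Z$ lexicographically, and define a valuation of $F$ by
\[
\nu\Bigl(\sum_{i} c_{i}t^{i}\Bigr)=\min_{c_{i}\neq 0}\,(v(c_{i}),i)
\]
(see \cite[Section 2.2]{EP}).
Let $w\colon F^{*}\rightarrow\Z$ be the second coordinate of $\nu$.
It vanishes on constants, while $w(t-\tau)$ is $1$ if $v(\tau)>0$ and $0$ otherwise. Hence
\[
w(g)=\sum_{\tau\in\C,\ v(\tau)>0}\ord_{\tau}(g)\qquad\text{for all } g\in F^{*}.
\]

Both $\nu(t)=(0,1)$ and $\nu(p/t)=(v(p),-1)$ are positive.
So the nets $P$ and $t^{-1}Q=t^{-1}A+B+tC$ have coefficients in the valuation ring of $\nu$, and their reductions are those of $P|_{t=0}$ and $B$ modulo $p$.
By \eqref{star}, they are good at $\nu$.
In particular $w(\Res(Q))=w(t^{12})=12$, which is the first assertion. Also $w(\Res(P))=0$, so $\Res(P)$ has no root with $v(\tau)>0$.

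Lemma \ref{norm} with $\pi=t$ gives $w(f)\equiv d\pmod 2$.
If $v(\tau)>0$ and $\tau\notin J$, then $P$ and $Q$ are good at $\ord_{\tau}$, and Lemma \ref{norm} with $\pi=1$ shows that $\ord_{\tau}(f)$ is even.
Dropping these terms from $w(f)$ proves the congruence.
\end{proof}

We now let $v$ vary, keeping the closed point and the function $f$ fixed.

\begin{prop}\label{criterion}
Assume \eqref{star}. Assume also that $\Res(Q)$ is a constant multiple of $R^{k}$, where $R\in\Q[t]$ is irreducible of odd prime degree $\ell$ and $4\nmid k$.
Then $I(X_{\eta})$ is even.
\end{prop}
\begin{proof}
Let $T\subset\C$ be the set of roots of $R$, and let $K=\Q(T)$.
The group $\Gal(K/\Q)$ acts transitively on $T$, so its order is divisible by $\ell$.
By Cauchy's theorem it has an element $\sigma$ of order $\ell$, which must act on $T$ as an $\ell$-cycle.

Choose a valuation $v$ of $K$ with $v(p)>0$, and put $J=\{\tau\in T\mid v(\tau)>0\}$.
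Applying Proposition \ref{congruence} to an extension of $v\circ\sigma^{-i}$ to $\C$, we get $k|J|=12$ and
\[
\sum_{\tau\in\sigma^{i}J}\ord_{\tau}(f)\equiv d\pmod 2\qquad (i=0,\ldots,\ell-1).
\]
Each $\tau\in T$ occurs in exactly $|J|$ of these $\ell$ sums, and $|J|$ is even because $4\nmid k$.
Adding the congruences gives $\ell d\equiv 0\pmod 2$, so $d$ is even.
\end{proof}

\section{Proof of the main theorem}\label{PMT}

We use Hilbert's irreducibility theorem in its classical form \cite[Chapter 9]{La}: if $R\in\Q[u_{1},\ldots,u_{n},t]$ is irreducible and has positive degree in $t$, then $R(u,t)$ is irreducible in $\Q[t]$ for a Zariski dense set of $u\in\Z^{n}$.

\begin{proof}[Proof of Theorem \ref{T1}]
We begin with the examples over $\Q$. Consider the pairs
\[
P=(x_{0}^{2},x_{1}^{2},x_{2}^{2})+3P',\qquad Q=t\,(y_{0}^{2},y_{1}^{2},y_{2}^{2})+3Q',
\]
where $(P',Q')\in H$ has integer coefficients.
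All of them satisfy \eqref{star} with $p=3$.
The map $(P',Q')\mapsto(P,Q)$ is an affine automorphism of $H$ over $\Q$, and $U\cap H$ is dense and open in $H$.
By Lemma \ref{23} and Hilbert's theorem, there is thus a Zariski dense subset of $H$ consisting of such pairs which lie in $U$ and for which $\Res(Q)\in\Q[t]$ is irreducible of degree $23$.
For each of these, $X$ is a smooth threefold and $X_{\eta}$ is an Enriques surface by Lemma \ref{general}. The index is even by Proposition \ref{criterion}, with $\ell=23$ and $k=1$.
The translates of these pairs under $G(\Q)$ have the same properties, and they are Zariski dense in $M$ by \eqref{GH}.

The very general case follows by a standard Hilbert scheme argument, as in \cite{S}.
The relative Hilbert scheme of one-dimensional subschemes $Z\subset X$, as $(P,Q)$ varies, is a countable disjoint union of schemes projective over $M$.
The degree of $Z$ over $\P^{1}$ is the degree of $\O(1,0,0)$ on $Z$, so it is locally constant on this scheme.
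The pairs for which $X$ has a multi-section of odd degree therefore form a countable union of closed subsets of $M$.
These subsets miss the examples just constructed, so they are proper.
Together with Lemma \ref{general}, this proves the theorem.
\end{proof}

\section{An explicit example over $\Q$}\label{EXP}

For parameters $a,b,c$, put $\Delta=ac-b^{2}$, $m_{1}=ay_{1}+by_{2}$ and $m_{2}=by_{1}+cy_{2}$. Let $Q_{a,b,c}$ be the net
\[
Q_{0}=ay_{0}^{2}+y_{2}m_{1},\qquad
Q_{1}=2by_{0}^{2}+y_{2}m_{2}-y_{1}m_{1},\qquad
Q_{2}=cy_{0}^{2}-y_{1}m_{2}.
\]
It depends linearly on $(a,b,c)$.

\begin{lem}\label{net}
Over a field of characteristic different from $2$, we have $\Res(Q_{a,b,c})\neq0$ whenever $\Delta\neq 0$.
As a polynomial in $\Q[a,b,c]$, this resultant is a constant multiple of $\Delta^{6}$.
\end{lem}
\begin{proof}
Let $y$ be a common zero of the $Q_{i}$. The identity $cQ_{0}-bQ_{1}+aQ_{2}=2\Delta y_{0}^{2}$ gives $y_{0}=0$.
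The values $Q_{i}(y)$ are then the coefficients of the binary form $(y_{2}u_{1}-y_{1}u_{2})(m_{1}u_{1}+m_{2}u_{2})$.
One of the two factors must vanish, and as $\Delta\neq0$ this forces $y_{1}=y_{2}=0$.
The second assertion follows because the resultant is homogeneous of degree $12$ and $\Delta$ is irreducible over $\C$.
\end{proof}

\begin{thm}\label{explicit}
Let $P=(x_{0}^{2},x_{1}^{2},x_{2}^{2})$ and $Q=Q_{t,\,3,\,t^{2}+t}$.
Then \eqref{K3} is smooth, and $X_{\eta}$ is an Enriques surface with $I(X_{\eta})=2$.
\end{thm}
\begin{proof}
Here $A=Q_{0,3,0}$ and $B=Q_{1,0,1}$, so \eqref{star} holds for $p=3$ by Lemma \ref{net}.
The polynomial $\Delta=t^{3}+t^{2}-9$ is irreducible, since it is irreducible modulo $2$.
Proposition \ref{criterion}, with $\ell=3$ and $k=6$, shows that $I(X_{\eta})$ is even.
Setting $y=(0,1,0)$ gives a point over $F(\sqrt{t})$, so $I(X_{\eta})=2$.

It remains to check smoothness.
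At a singular point of \eqref{K3}, we have $y\neq0$ and there is a nonzero vector $\mu$ with $\sum\mu_{i}\,dQ_{i}(y)=0$ and $\mu_{i}x_{i}=0$ for all $i$.
Thus $y$ lies on every conic $Q_{i}$ with $\mu_{i}\neq0$.
The three conics have no common point, and they are smooth because $abc\neq0$. So it suffices to show that any two of them meet in four distinct points.

As $abc\Delta\neq0$, the linear forms $y_{1},y_{2},m_{1},m_{2}$ are pairwise non-proportional.
The point $o=(1:0:0)$ lies on neither $Q_{0}$ nor $Q_{2}$. The tangent lines from $o$ are given by $y_{2}m_{1}=0$ for $Q_{0}$, and by $y_{1}m_{2}=0$ for $Q_{2}$.
Now
\begin{align*}
2bQ_{0}-aQ_{1}&=m_{1}^{2}-\Delta y_{2}^{2},\\
cQ_{0}-aQ_{2}&=cy_{2}m_{1}+ay_{1}m_{2},\\
cQ_{1}-2bQ_{2}&=m_{2}^{2}-\Delta y_{1}^{2}.
\end{align*}
Each right-hand side defines two distinct lines through $o$; the second has discriminant $4ac\Delta$.
These lines are not tangent to $Q_{0}$ in the first two cases, nor to $Q_{2}$ in the third.
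This gives four distinct points in each case.
\end{proof}

\begin{rem}
The Hilbert scheme argument of Section \ref{PMT} needs only one point of $M$ with even index, and it does not require $X$ to be smooth or flat over $\P^{1}$ there.
The pair of Theorem \ref{explicit} is such a point.
So the very general case of Theorem \ref{T1} can also be proved without Hilbert's irreducibility theorem.
\end{rem}

\end{document}
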